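# A lower bound for Weyl operators with a radial symbol, by completing a square

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the lower bound of Amour, Jager and Nourrigat for Weyl operators with a nondecreasing radial symbol, with the optimal constant in every dimension. In dimension two we expand a square and average it over spheres. The other dimensions reduce to this one. The proof needs neither Laguerre polynomials nor Mehler's formula.

2020 Mathematics Subject Classification: Primary 35S05; Secondary 81S30.

## 1. Introduction.

Let $h>0$, and let $F$ be a smooth function on $\mathbb R^{2d}$ which is bounded together with all its derivatives. The Weyl operator with symbol $F$ is determined by its quadratic form

$$\langle Op_h^{Weyl}(F)f,f\rangle=\int_{\mathbb R^{2d}}F(Z)\,W_hf(Z)\,dZ,\qquad f\in\mathcal S(\mathbb R^d). \tag{1.1}$$

Here $Z=(x,\xi)$, and the Wigner function

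$$W_hf(x,\xi)=(2\pi h)^{-d}\int_{\mathbb R^d}e^{-iy\cdot\xi/h}\,f\Big(x+\frac y2\Big)\overline{f\Big(x-\frac y2\Big)}\,dy \tag{1.2}$$

is a real element of $\mathcal S(\mathbb R^{2d})$.

Since $W_hf$ may change sign, a symbol $F\ge0$ need not give a nonnegative operator. For small $h$, the sharp Gårding inequality bounds the operator below by $-Ch$, and the Fefferman-Phong inequality by $-Ch^2$ (see [HO], Chapter XVIII). Amour, Jager and Nourrigat [A-J-N] obtained an explicit bound when

$$F(Z)=\Phi(|Z|^2),\qquad \Phi\ \text{nondecreasing on }[0,\infty). \tag{1.3}$$

The best constant follows from the fact that the Gaussian maximizes the integral of the Wigner function over every centered ball. This is due to Flandrin [FL] for $d=1$, and to Lieb and Ostrover [L-O] for all $d$. Lerner [L], Chapter 3, gives another treatment, based on Mehler's formula.

These proofs all express the eigenvalues by means of the Laguerre polynomials $L_k$. They then rely, directly or through [FL], on Feldheim's inequality $\sum_{k\le n}(-1)^kL_k\ge0$ on $[0,\infty)$, which is in turn derived from Mehler's formula (see [F], [A-G] and [L]). The recent one-dimensional argument of [L-Q] also goes through Laguerre polynomials and Mehler's formula. In the proof below no eigenvalue is computed, and the positivity comes from $|\nabla f+xf|^2\ge0$.

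**Theorem 1.1** *Suppose that $F$ is smooth on $\mathbb R^{2d}$, bounded together with all its derivatives, and satisfies (1.3). Then, for every $h>0$ and every $f\in\mathcal S(\mathbb R^d)$,*

$$\langle Op_h^{Weyl}(F)f,f\rangle\ \ge\ \frac{\|f\|_{L^2}^2}{(\pi h)^d}\int_{\mathbb R^{2d}}F(Z)e^{-|Z|^2/h}\,dZ\ \ge\ \frac{\|f\|_{L^2}^2}{h}\int_0^\infty\Phi(t)e^{-t/h}\,dt. \tag{1.4}$$

**Remarks**

1 - The inequality between the two outer terms is Theorem 1.1 of [A-J-N]. The middle term is the bound of [L-O], and it is attained by $f(x)=e^{-|x|^2/2h}$.

2 - Lemma 2.2 below is known. Its first step is the commutation argument of [A-J-N]. The dependence of the eigenvalues on $|\alpha|$ alone, and the idea of choosing $\alpha=(n,0,\dots,0)$ and integrating out the Gaussian variables, come from [L-O].

3 - The part which appears to be new is the proof of Proposition 2.1, which takes the place of the Laguerre computations and of Feldheim's inequality. With a constant weight, the square used there is the textbook factorization of the harmonic oscillator. Adding a second variable to obtain positivity properties of Wigner functions is a familiar device in quantum optics; see [V-C].

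## 2. Proof of Theorem 1.1.

Replacing $F(Z)$ by $F(h^{1/2}Z)$ and $f(x)$ by $h^{d/4}f(h^{1/2}x)$, we may assume that $h=1$. We then write $Op(F)$ and $Wf$, and we identify $(x,\xi)$ with $z=x+i\xi\in\mathbb C^d$.

We use two standard facts of the Weyl calculus (see [HO], Sections 18.5 and 18.6, or [FO], Chapters 2 and 4).

**(A)** Let $U$ be a linear symplectic map, for instance an element of the unitary group $U(d)$. For each $f\in\mathcal S(\mathbb R^d)$ there is $f_U\in\mathcal S(\mathbb R^d)$ such that $Wf_U=(Wf)\circ U^{-1}$.

**(B)** The operator $Op(F)$ is bounded on $L^2$ and preserves $\mathcal S$. If $q$ is a polynomial of degree at most two, then $[Op(F),Op(q)]=-i\,Op(\{F,q\})$ on $\mathcal S$, where $\{F,q\}=\partial_\xi F\cdot\partial_xq-\partial_xF\cdot\partial_\xi q$.

Let $\mathcal B$ be the space of smooth functions on $[0,\infty)$ which are bounded together with all their derivatives. Then $\Phi\in\mathcal B$. Indeed, $k(r)=\Phi(r^2)$ is smooth and even on $\mathbb R$, and bounded with all its derivatives. The function $\Phi'(r^2)=\frac12\int_0^1k''(\theta r)\,d\theta$ has the same properties, and one iterates.

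For $\Theta\in\mathcal B$ and $f\in\mathcal S(\mathbb R^m)$, in any dimension $m$, we set

$$I(\Theta,f)=\int_{\mathbb R^{2m}}\Theta(|Z|^2)\,Wf(Z)\,dZ.$$

The main step takes place in dimension two.

**Proposition 2.1** *If $\Psi\in\mathcal B$ is nondecreasing and $f\in\mathcal S(\mathbb R^2)$, then*

$$I(\Psi-2\Psi'+\Psi'',f)\ \ge\ \Psi(0)\,\|f\|_{L^2}^2. \tag{2.1}$$

*Proof.* Fourier inversion in (1.2) gives

$$\int Wf\,d\xi=|f|^2,\qquad \int|\xi|^2\,Wf\,d\xi=-\Delta_y\Big[f\big(x+\tfrac y2\big)\overline{f\big(x-\tfrac y2\big)}\Big]_{y=0}=|\nabla f|^2-\tfrac14\Delta|f|^2 .$$

Hence

$$|\nabla f+xf|^2=\int|Z|^2\,Wf\,d\xi+x\cdot\nabla|f|^2+\tfrac14\Delta|f|^2 .$$

We multiply by the weight $w(x)=\Psi'(|x|^2)\ge0$ and integrate by parts:

$$0\le\int_{\mathbb R^2}w\,|\nabla f+xf|^2\,dx=\int_{\mathbb R^4}G\,Wf\,dZ,\qquad G=|Z|^2w-\operatorname{div}(wx)+\tfrac14\Delta w. \tag{2.2}$$

Applied to $f_U$, this shows that $\int G(UZ)\,Wf(Z)\,dZ\ge0$ for all $U\in U(2)$. We average over $U(2)$, which is legitimate because $G$ has polynomial growth. Since this group acts transitively, by isometries, on each sphere $|Z|^2=t$, we obtain

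$$\int_{\mathbb R^4}\widetilde G(|Z|^2)\,Wf(Z)\,dZ\ \ge\ 0, \tag{2.3}$$

where $\widetilde G(t)$ is the mean value of $G$ on that sphere.

To compute this mean, put $s=|x|^2$ and $t=|Z|^2$. As $x\in\mathbb R^2$, we have $\operatorname{div}(wx)=2(s\Psi')'$ and $\frac14\Delta w=(s\Psi'')'$, so that

$$G=\frac{\partial}{\partial s}\Big[t\Psi(s)-2s\Psi'(s)+s\Psi''(s)\Big].$$

If $\theta$ and $\theta'$ are the polar angles of $x$ and $\xi$, then $dx\,d\xi=\frac14\,ds\,dt\,d\theta\,d\theta'$ on $0<s<t$. Thus $s$ is uniformly distributed in $[0,t]$ on the sphere $|Z|^2=t$ (a form of Archimedes' theorem). Therefore

$$\widetilde G(t)=\frac1t\int_0^tG\,ds=\Psi(t)-2\Psi'(t)+\Psi''(t)-\Psi(0).$$

Since $\int Wf\,dZ=\|f\|_{L^2}^2$, inequality (2.3) is (2.1). ∎

To change the dimension we use the orthonormal basis $(H_n)_{n\ge0}$ of Hermite functions. We only need that $H_0(x)=\pi^{-1/4}e^{-x^2/2}$ and

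$$(x+\partial_x)H_n=\sqrt{2n}\,H_{n-1},\qquad (x-\partial_x)H_n=\sqrt{2n+2}\,H_{n+1}. \tag{2.4}$$

The products $u_\alpha=H_{\alpha_1}\otimes\dots\otimes H_{\alpha_d}$ form an orthonormal basis of $L^2(\mathbb R^d)$.

**Lemma 2.2** *Each $u_\alpha$ is an eigenvector of $Op(F)$, and its eigenvalue depends only on $|\alpha|$.*

*Proof.* Let $a_j=x_j+\partial_{x_j}$. The operator $a_j^*a_k$ has symbol $\bar z_jz_k-\delta_{jk}$. From $\{|Z|^2,z_k\}=-2iz_k$ and $\{|Z|^2,\bar z_j\}=2i\bar z_j$ we get $\{F,\bar z_jz_k\}=0$. By (B), $Op(F)$ commutes with every $a_j^*a_k$.

The equations $a_j^*a_ju=2\alpha_ju$, $1\le j\le d$, characterize the multiples of $u_\alpha$, so $u_\alpha$ is an eigenvector of $Op(F)$. By (2.4), the operator $\prod_{k\ge2}(a_1^*a_k)^{\alpha_k}$ sends $u_\alpha$ to a nonzero multiple of $u_{(|\alpha|,0,\dots,0)}$. These two vectors therefore have the same eigenvalue. ∎

*End of the proof of Theorem 1.1.* By (1.2), $WH_0(Y)=\pi^{-1}e^{-|Y|^2}$. For $\Theta\in\mathcal B$, set

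$$M\Theta(t)=\int_{\mathbb R^2}\Theta(t+|Y|^2)\,WH_0(Y)\,dY=\int_0^\infty\Theta(t+s)e^{-s}\,ds. \tag{2.5}$$

Integration by parts gives $(M\Theta)'=M(\Theta')=M\Theta-\Theta$. Thus $M$ is a bijection of $\mathcal B$, with inverse $1-d/dt$. The Wigner function of a tensor product is the tensor product of the Wigner functions, so

$$I(\Theta,g\otimes H_0)=I(M\Theta,g),\qquad g\in\mathcal S(\mathbb R^m). \tag{2.6}$$

Put $\Psi=M^d\Phi$. This function is nondecreasing, and $M^{d-2}\Phi=\Psi-2\Psi'+\Psi''$, including when $d=1$. Let $\lambda_n$ be the eigenvalue of $Op(F)$ on the $u_\alpha$ with $|\alpha|=n$. By (2.6) and Proposition 2.1,

$$\lambda_n=I\big(\Phi,H_n\otimes H_0^{\otimes(d-1)}\big)=I(M^{d-1}\Phi,H_n)=I(M^{d-2}\Phi,H_n\otimes H_0)\ \ge\ \Psi(0).$$

As $Op(F)$ is bounded and diagonal in the basis $(u_\alpha)$, it follows that $Op(F)\ge\Psi(0)$. By (2.5), $\Psi(0)=\pi^{-d}\int F(Z)e^{-|Z|^2}dZ$, which proves the first inequality in (1.4).

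Finally, $M\Theta\ge\Theta$ whenever $\Theta$ is nondecreasing. Hence $\Psi(0)\ge M\Phi(0)=\int_0^\infty\Phi(t)e^{-t}dt$, which is the second inequality. ∎
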